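\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\X}{\bm{X}}
\newcommand{\be}{\bm{e}}
\newcommand{\p}{\partial}
\newcommand{\ok}{\overline\kappa}
\newcommand{\ot}{\overline\tau}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\mc}[1]{\mathcal{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Well-posedness for a viscoelastic filament]{A short proof of well-posedness for a viscoelastic resistive force theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohm's viscoelastic resistive force theory describes a planar, inextensible filament which is driven by a preferred curvature and retains a memory of its earlier shapes. We give a short proof of its well-posedness. The tension is eliminated by minimizing the viscous dissipation, and an elementary inequality for this minimum replaces the semigroup, tension and nonlinear estimates of the original argument. The solutions are global for $L^2$ data and forcing of any size. The theorem as originally stated requires two corrections, and we prove that both are necessary: the initial memory is not smoothed, and the stated decay rate is too large.
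\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Many microorganisms swim in fluids which store elastic stress, and this can either slow them down \cite{SA} or speed them up \cite{TFS}. Resistive force theory \cite{GH} and its linearly viscoelastic versions \cite{FWP,TG} allow such effects to be studied without solving for the surrounding flow. Starting from these theories, Ohm \cite{Ohm} derived a closed system for the curvature of an inextensible filament and a memory variable. The main theorem on this system \cite[Theorem 1.1]{Ohm} concerns small forcing. It asserts local well-posedness for large data, global well-posedness for small data, and exponential decay when there is no forcing.

The argument in \cite{Ohm} treats the system as semilinear. It diagonalizes the linear part and its adjoint to obtain smoothing estimates, bounds the tension and differences of tensions, imports nonlinear estimates from Mori and Ohm \cite{MO}, and closes a contraction in time-weighted spaces.

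Here we keep the nonlinear terms together with the fourth order term. Their sum is a symmetric operator, whose quadratic form $a_\kappa$ is the least dissipation over all tensions. The triangle inequality gives
\[
a_{\kappa'}\le\big(1+\sqrt{1+\gamma}\,\norm{\kappa'-\kappa}_{L^2}\big)^2a_\kappa
\]
for any two curvatures, where $\gamma$ is the drag anisotropy. This one comparison yields boundedness, coercivity, Lipschitz dependence on $\kappa$, and a bound for the growth of the dissipation. The rest is a standard Galerkin argument, and no smallness is needed.

Read literally, \cite[Theorem 1.1]{Ohm} is false in two respects. An explicit term carrying the initial memory must be subtracted before the solution gains a derivative, and the decay rate must be lowered. We prove the whole theorem with these two corrections, and we show by examples that neither can be avoided.

Energy methods are well established for Newtonian filaments. For isotropic drag, global solutions go back to Koiso \cite{Koiso} for closed curves and to Oelz \cite{Oelz} for free ends. Oelz also obtained exponential straightening from coercivity of the dissipation. The closest work to ours is that of Albritton and Ohm \cite{AO}, who identified Newtonian resistive force theory as a gradient flow and proved global well-posedness in the energy space through tension estimates, a local theory and continuation. See also \cite{ALLM} for a construction by chains of rigid links and \cite{Ohm26,Zhou} for nonlocal models. The energy identity used below is that of \cite{Ohm}. The shifted tension $\tau+\kappa^2$ is a known device (see, e.g., \cite{Zhou}), as are the minimum dissipation principle and the uniform Gronwall argument \cite[Chapter III]{TemamD}. Our contribution is to base the entire solution theory on the comparison above.

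\subsection{The model}
Fix $\gamma\ge0$, a polymeric viscosity $\mu\ge0$ and a relaxation time $\delta>0$. The centerline $\X(s,t)$, $s\in I=[0,1]$, has normal $\be_{\rm n}$, curvature $\kappa$, tension $\tau$ and prescribed preferred curvature $\kappa_0$. It moves by
\[
\p_t\X=-({\bf I}+\gamma\X_s\X_s^{\rm T})\Big((1+\mu)\big(\X_{sss}-\tau\X_s-(\kappa_0)_s\be_{\rm n}\big)-\mu\xi_s\be_{\rm n}\Big)_s,\qquad |\X_s|=1,
\]
with free ends, where $\xi$ is the memory variable. The theorem of \cite{Ohm} concerns the resulting system for $\ok=\kappa-\kappa_0$, $\xi$ and $\ot=\tau+\kappa_0^2$:
\begin{align}
\dot{\ok}&=-(1+\mu)\ok_{ssss}+\mu\xi_{ssss}-\dot\kappa_0+G_s,\qquad \delta\dot\xi=\ok-\xi,\label{eq:evol}\\
(1+\gamma)\ot_{ss}&=\kappa^2\ot+\mc T+\frac{\mu}{1+\mu}\big((2+\gamma)(\kappa\xi_s)_s-\kappa_s\xi_s\big),\label{eq:tension}\\
\ok&=\ok_s=\xi=\xi_s=\ot=0\quad\text{at }s=0,1.\label{eq:bc}
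\end{align}
With $q=\ok(\ok+2\kappa_0)=\kappa^2-\kappa_0^2$, the nonlinear terms are
\begin{align*}
G&=(1+\mu)\mc N-\mu(1+\gamma)\kappa^2\xi_s,\\
\mc N&=\big(3(2+\gamma)q+(5+3\gamma)\kappa_0^2\big)\ok_s+\big((5+2\gamma)\ok^2+2(3+\gamma)\ok\kappa_0\big)(\kappa_0)_s+(2+\gamma)\kappa\ot_s+\kappa_s\ot,\\
\mc T&=\kappa^2q+\kappa_s\ok_s-(1+\gamma)q_{ss}-(2+\gamma)(\kappa\ok_s)_s.
\end{align*}

\subsection{Analytical setup}
Write $\norm{\cdot}$ for the norm of $L^2(I)$, and let $V=H^2_0(I)$ with $\norm{\phi}_V=\norm{\phi_{ss}}$. The bracket $\ip{\cdot,\cdot}$ denotes both the $L^2$ product and the pairing of $V'$ with $V$. For a pair $Y=(\ok,\xi)$ we set $\norm Y=\norm\ok+\norm\xi$. Let $\psi_k$ be the orthonormal eigenfunctions of $\mc L=\p_s^4:V\to V'$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. In terms of the coefficients $h_k=\ip{h,\psi_k}$, the squared norms of $V$ and $V'$ are $\sum\lambda_kh_k^2$ and $\sum\lambda_k^{-1}h_k^2$.

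For $\ok,\xi,\kappa_0\in H^1$, equation \eqref{eq:tension} is a coercive linear problem for $\ot\in H^1_0$ with source in $H^{-1}$. By the Lax--Milgram lemma, $\ot\in H_0^1$ and $G\in L^2$ are therefore continuous functions of these three arguments. Following \cite{Ohm}, a \emph{mild solution} is a pair
\begin{equation}\label{eq:class}
Y=(\ok,\xi)\in C([0,T];L^2\times L^2)\cap C((0,T];H^1_0\times H^1_0),
\end{equation}
where the zero boundary values come from \eqref{eq:bc}, such that
\begin{equation}\label{eq:duhamel}
Y(t)=e^{t\mc A}Y^{\rm in}+\int_0^te^{(t-t')\mc A}\begin{pmatrix}G_s-\dot\kappa_0\\0\end{pmatrix}dt',\qquad
\mc A=\begin{pmatrix}-(1+\mu)\mc L&\mu\mc L\\ \delta^{-1}&-\delta^{-1}\end{pmatrix}.
\end{equation}
The semigroup acts on the $k$th coefficients by $e^{t\mc A_k}$, where $\mc A_k$ has $\lambda_k$ in place of $\mc L$. We read \eqref{eq:duhamel} coefficientwise and allow the integral to be improper at $0$; by Remark \ref{rem:abs}, requiring absolute convergence in $L^2\times L^2$ gives the same solutions. Thus \eqref{eq:duhamel} says that $Y(0)=Y^{\rm in}$ and that \eqref{eq:evol} holds for $t>0$ in each coefficient.

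We will work with the total bending moment $m$, and we use the notation
\[
m=(1+\mu)\ok-\mu\xi,\qquad \beta=\frac1{\delta(1+\mu)},\qquad f=-(1+\mu)\dot\kappa_0,\qquad \rho(t)=\min\{t,1\}.
\]
For any $\kappa\in L^2$ and $m\in V$, define
\begin{equation}\label{eq:form}
a_\kappa[m]=\min_{\sigma\in H^1_0}\int_0^1\big(P^2+(1+\gamma)Q^2\big)\,ds,\qquad P=m_{ss}-\kappa\sigma,\quad Q=\sigma_s+\kappa m_s.
\end{equation}
Up to sign, $P$ and $Q$ are the normal and tangential force densities for a trial tension $\sigma$. The part of the integral which is quadratic in $\sigma$ is coercive on $H^1_0$. Hence the minimizer exists, is linear in $m$, and is characterized by
\begin{equation}\label{eq:EL}
(1+\gamma)Q_s+\kappa P=0.
\end{equation}
So $a_\kappa[m]=\ip{A_\kappa m,m}$ for a symmetric operator $A_\kappa:V\to V'$. In the bilinear form $\ip{A_\kappa m,\phi}$, the minimizer belonging to $\phi$ drops out by \eqref{eq:EL}, which leaves
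\begin{equation}\label{eq:A}
A_\kappa m=P_{ss}-(1+\gamma)(\kappa Q)_s,\qquad A_0=\mc L.
\end{equation}
Lemma \ref{lem:identity} shows that $\mc Lm-G_s=A_\kappa m$, so that the system becomes
\begin{equation}\label{eq:weak}
\dot m+(1+\mu)A_\kappa m+\mu\beta(m-\xi)=f,\qquad \dot\xi=\beta(m-\xi),\qquad \kappa=\kappa_0+\frac{m+\mu\xi}{1+\mu}.
\end{equation}
A \emph{weak solution} is a pair $Y\in C([0,T];L^2\times L^2)$ with $Y(0)=Y^{\rm in}$ and $m\in L^2(0,T;V)$ which satisfies \eqref{eq:weak} in distributions.

\subsection{Statement of results}
The two corrections involve the pair
\[
Y^{\rm mem}(t)=e^{-\beta t}\Big(\frac{\mu}{1+\mu}\xi^{\rm in},\ \xi^{\rm in}\Big)
\]
and the smaller root $\Lambda_*$ of
\[
p(x)=\det(\mc A_1+x)=(1+\mu)(\lambda_1-x)(\beta-x)-\mu x^2.
\]
The rate stated in \cite{Ohm} is $\Lambda=\min\{\lambda_1,\beta\}$. If $\mu=0$, then $\Lambda_*=\Lambda$. If $\mu>0$, then $p(\Lambda/2)>0>p(\Lambda)$, so $\Lambda/2<\Lambda_*<\Lambda$.

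\begin{theorem}[Well-posedness]\label{thm:main}
Let $T>0$, $\kappa_0\in C^1([0,T];L^2)$ and $Y^{\rm in}=(\ok^{\rm in},\xi^{\rm in})\in L^2\times L^2$ be arbitrary, and set
\[
\varepsilon_1=\sup_{[0,T]}\norm{\kappa_0},\qquad \varepsilon_2=\sup_{[0,T]}\norm{\dot\kappa_0},\qquad \varepsilon_3=\norm{Y^{\rm in}}.
\]
\begin{enumerate}
\item[(a)] There is a unique weak solution $Y$ on $[0,T]$. It satisfies $Y-Y^{\rm mem}\in C((0,T];H^1_0\times H^1_0)$ and
\begin{equation}\label{est:main}
\norm{Y(t)}+\min\{t^{1/4},1\}\,\norm{\p_s(Y-Y^{\rm mem})(t)}\le c\,(\varepsilon_2+\varepsilon_3),\qquad 0<t\le T.
\end{equation}
\item[(b)] If $\kappa_0\equiv0$, the right side of \eqref{est:main} may be replaced by $c\,e^{-\Lambda_*t}\varepsilon_3$. In the resonant case $\mu=0$, $\delta\lambda_1=1$, this bound has an additional factor $1+t$.
\item[(c)] Suppose also that $\kappa_0\in C([0,T];H^1)$. If $\xi^{\rm in}\in H^1_0$, then $Y$ is the unique mild solution on $[0,T]$. If $\xi^{\rm in}\notin H^1_0$, there is no mild solution, however small $T$ is.
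\end{enumerate}
The constant $c$ depends only on $\gamma,\mu,\delta$ and an upper bound for $\varepsilon_1+\varepsilon_2+\varepsilon_3$. It is independent of $T$ and stays bounded as $\delta\to0$.
\end{theorem}

The second theorem shows that $Y^{\rm mem}$ cannot be dropped from \eqref{est:main} and that the bound in (b) cannot be replaced by $c\,e^{-\Lambda t}\varepsilon_3$, even for small, smooth data satisfying the boundary conditions.

\begin{theorem}[Necessity of the corrections]\label{thm:sharp}
Let $\kappa_0\equiv0$ and let $Y$ be the solution above.
\begin{enumerate}
\item[(a)] If $Y^{\rm in}=(0,\varepsilon\psi_k)$ with $\varepsilon>0$ fixed, then $\sup_{0<t\le1}t^{1/4}\norm{\p_sY(t)}\to\infty$ as $k\to\infty$.
\item[(b)] Let $Y^{\rm in}=(\varepsilon\psi_1,0)$ with $\varepsilon>0$ small. If $\mu>0$, then $\norm{Y(t)}\ge c^{-1}\varepsilon e^{-\Lambda_*t}$ for all $t\ge0$. In the resonant case, $\norm{Y(t)}\ge c^{-1}\varepsilon\,te^{-\Lambda_* t}$.
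\end{enumerate}
\end{theorem}

Section \ref{sec:cons} compares these statements with the original one. Theorem \ref{thm:main} is proved in Section \ref{sec:wp} and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Consequences and comparison}\label{sec:cons}
The assertions of \cite[Theorem 1.1]{Ohm} are recovered as follows.
\begin{enumerate}
\item[1.] \emph{Existence and uniqueness.} Part (c) gives both the local and the global assertion for every datum which admits a mild solution at all, with uniqueness in the whole class \eqref{eq:class}. For the remaining $L^2$ data, part (a) still gives a unique global solution. It satisfies \eqref{eq:duhamel} with $G_s$ read as $(\mc L-A_\kappa)m$.
\item[2.] \emph{The uniform bound.} If $\xi^{\rm in}=0$, then \eqref{est:main} gives the original bound exactly as stated. For any $\xi^{\rm in}\in H^1_0$, one may drop $Y^{\rm mem}$ at the cost of adding $2e^{-\beta t}\norm{\xi^{\rm in}_s}$ on the right.
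\item[3.] \emph{Decay.} Part (b) gives exponential straightening for data of any size, at a rate which is optimal for every $\mu>0$.
\end{enumerate}

\subsection{Discussion}
Both corrections trace back to the semigroup estimate \cite[Lemma 3.1]{Ohm}. One eigenvalue of $\mc A_k$ tends to $-\beta$ as $k\to\infty$. The component of $(0,1)$ along its eigenvector tends to $(\frac\mu{1+\mu},1)$ rather than to zero, and this produces $Y^{\rm mem}$. For $\mu>0$ the same eigenvalue lies strictly to the right of both $-\beta$ and $-\lambda_k$, and this produces $\Lambda_*$. We do not treat the periodic solutions or the swimming speed studied in \cite{Ohm}, and our examples do not contradict those results.

\section{Well-posedness}\label{sec:wp}
We use two standard facts about $\mc W=\{m\in L^2(0,T;V):\dot m\in L^2(0,T;V')\}$; see \cite[Chapter III, Lemma 1.2 and Theorem 2.1]{Temam}. First, $\mc W$ embeds continuously in $C([0,T];L^2)$, and $\frac{d}{dt}\norm m^2=2\ip{\dot m,m}$ for $m\in\mc W$. Second, $\mc W$ embeds compactly in $L^2(0,T;L^2)$.

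\subsection{Tension equation}
Set $K=\sqrt{1+\gamma}$. The first lemma contains all of our estimates for the nonlinearity.

\begin{lemma}\label{lem:compare}
For $\kappa,\kappa'\in L^2$ and $m\in V$,
\begin{equation}\label{est:compare}
\norm m^2\le a_\kappa[m],\qquad a_{\kappa'}[m]\le\big(1+K\norm{\kappa'-\kappa}\big)^2a_\kappa[m].
\end{equation}
Consequently, for $\kappa,\kappa'$ in a bounded subset of $L^2$,
\begin{equation}\label{est:lip}
c^{-1}\norm m_V^2\le a_\kappa[m]\le c\norm m_V^2,\qquad \norm{A_\kappa-A_{\kappa'}}_{V\to V'}\le c\norm{\kappa-\kappa'}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ be the minimizer for $a_\kappa[m]$, and put $w=m_s+i\sigma$ and $\theta=\int_0^s\kappa$. Then
\[
P+iQ=w_s+i\kappa w=e^{-i\theta}(e^{i\theta}w)_s.
\]
Since $w(0)=0$, we get $\norm w_{L^\infty}\le\norm{P+iQ}\le a_\kappa[m]^{1/2}$. The first inequality follows because $\norm m\le\norm{m_s}_{L^\infty}$. Now use the same $\sigma$ as a competitor for $a_{\kappa'}[m]$. This adds $i(\kappa'-\kappa)w$ to $P+iQ$, so by the triangle inequality
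\[
a_{\kappa'}[m]^{1/2}\le a_\kappa[m]^{1/2}+K\norm{\kappa'-\kappa}\norm w_{L^\infty}\le\big(1+K\norm{\kappa'-\kappa}\big)a_\kappa[m]^{1/2}.
\]
Comparing in both directions with $a_0[m]=\norm m_V^2$ gives the first part of \eqref{est:lip}. Comparing $\kappa$ and $\kappa'$ then gives $|a_\kappa[m]-a_{\kappa'}[m]|\le c\norm{\kappa-\kappa'}\norm m_V^2$, and the second part follows by polarization.
\end{proof}

The second lemma identifies the true tension with the minimizer.

\begin{lemma}\label{lem:identity}
If $\kappa_0\in H^1$, $\ok,\xi\in H^1_0$ and $m\in V$, then $\mc Lm-G_s=A_\kappa m$.
\end{lemma}

\begin{proof}
Put $\sigma=(1+\mu)(\ot+q)\in H^1_0$. After multiplication by $1+\mu$, equation \eqref{eq:tension} reads
\[
(1+\gamma)\sigma_{ss}=\kappa^2\sigma+\kappa_sm_s-(2+\gamma)(\kappa m_s)_s=-\kappa P-(1+\gamma)(\kappa m_s)_s.
\]
This is \eqref{eq:EL}, so $\sigma$ is the minimizer. Using $q_s=2\kappa\ok_s+2\ok(\kappa_0)_s$ and comparing the coefficients of $\ok_s$ and $(\kappa_0)_s$, we find
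\[
\mc N=(2+\gamma)\kappa(\ot+q)_s+\kappa_s(\ot+q)+(1+\gamma)\kappa^2\ok_s.
\]
Hence $G=(\kappa\sigma)_s+(1+\gamma)\kappa Q$, and the claim follows from \eqref{eq:A}.
\end{proof}

\subsection{Energy estimates}
For $U=(m,\xi)$ and $\Phi=(\phi,\eta)$, define
\[
\ip{U,\Phi}_\mu=\ip{m,\phi}+\mu\ip{\xi,\eta},\qquad
b_\kappa(U,\Phi)=(1+\mu)\ip{A_\kappa m,\phi}+\mu\beta\ip{m-\xi,\phi-\eta}.
\]
Write $\norm U_\mu^2=\ip{U,U}_\mu$ and $b_\kappa[U]=b_\kappa(U,U)$. The Cauchy--Schwarz inequality gives $\norm\ok\le\norm U_\mu$, and the comparison in \eqref{est:compare} holds for $b$ as well as for $a$. The system \eqref{eq:weak} implies
\begin{gather}
\ip{\dot U,\Phi}_\mu+b_\kappa(U,\Phi)=\ip{f,\phi},\qquad \Phi\in V\times L^2,\label{eq:var}\\
\xi(t)=e^{-\beta t}\xi(0)+\zeta(t),\qquad \zeta(t)=\beta\int_0^te^{-\beta(t-t')}m(t')\,dt'.\label{eq:xi}
\end{gather}
When $\mu=0$, $\norm U_\mu$ does not involve $\xi$, which is then controlled through \eqref{eq:xi}.

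Let $D=b_\kappa[U]$. By \eqref{est:compare} we have $\norm m^2\le D$. Since also $\mu\norm{m-\xi}^2\le D/\beta$, we have $\norm U_\mu^2\le c_0D$ with $c_0=1+2\mu+2/\beta$. A weak solution has $m\in\mc W$ by \eqref{est:lip}, so we may take $\Phi=U$. With $F=\sup\norm f=(1+\mu)\varepsilon_2$, this gives
\begin{equation}\label{eq:energy}
\frac{d}{dt}\norm U_\mu^2=-2D+2\ip{f,m}\le -D+F^2.
\end{equation}

For the decay rate, let $\nu$ be the largest number such that
\begin{equation}\label{eq:nu}
(1+\mu)\lambda_1x^2+\mu\beta(x-y)^2\ge\nu\,(x^2+\mu y^2)\qquad\text{for all }x,y\in\mathbb R.
\end{equation}
If $\mu=0$, then $\nu=\lambda_1$. If $\mu>0$, the difference of the two quadratic forms has determinant $\mu p(\nu)$, so $\nu=\Lambda_*$. Since $\norm m_V^2\ge\lambda_1\norm m^2$, we have $b_0[U]\ge\nu\norm U_\mu^2$.

Let $\Pi_n$ be the projection onto $V_n=\operatorname{span}\{\psi_1,\dots,\psi_n\}$, which is orthogonal in $V$, $L^2$ and $V'$. The $n$th Galerkin approximation $U\in V_n\times V_n$ is defined by applying $\Pi_n$ to the data and to the first equation of \eqref{eq:weak}. By \eqref{est:lip} this is a locally Lipschitz ODE. Its $C^1$ solution satisfies \eqref{eq:var} for $\Phi\in V_n\times V_n$, as well as \eqref{eq:xi} and \eqref{eq:energy}.

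\begin{lemma}\label{lem:apriori}
The Galerkin approximations exist on $[0,T]$ and satisfy, uniformly in $n$,
\begin{equation}\label{est:apriori}
\norm{U(t)}_\mu+\rho(t)^{1/2}\norm{m(t)}_V\le c\,e^{-\omega t}(\varepsilon_2+\varepsilon_3).
\end{equation}
Here $\omega=0$ in general, and we may take $\omega=\nu$ if $\kappa_0\equiv0$.
\end{lemma}

\begin{proof}
From \eqref{eq:energy} and $\norm U_\mu^2\le c_0D$ we obtain
\begin{equation}\label{est:L2}
\norm{U(t)}_\mu^2\le e^{-t/c_0}\norm{U(0)}_\mu^2+c_0F^2.
\end{equation}
Together with \eqref{eq:xi}, this gives existence on $[0,T]$. It also gives $\norm\kappa\le c$, so that $\norm m_V^2\le cD$.

If $\kappa_0\equiv0$, then $\norm\kappa\le\norm U_\mu$, and comparison with the straight filament yields
\[
-\frac12\frac d{dt}\norm U_\mu^2=D\ge(1+K\norm\kappa)^{-2}\,b_0[U]\ge\nu\big(1-2K\norm U_\mu\big)\norm U_\mu^2.
\]
In this case $\int_0^T\norm U_\mu\,dt\le c$ by \eqref{est:L2}, so Gronwall's inequality gives $\norm{U(t)}_\mu\le c\,e^{-\nu t}\varepsilon_3$. The first term of \eqref{est:apriori} is now bounded in both cases.

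For the second term, note that $D$ is Lipschitz in $t$ by \eqref{est:lip}, and that
\[
D(t+h)\le\big(1+K\norm{\kappa(t+h)-\kappa(t)}\big)^2\,b_{\kappa(t)}[U(t+h)].
\]
Differentiate at $h=0^+$, take $\Phi=\dot U$ in \eqref{eq:var}, and use $\norm{\dot\kappa}\le\norm{\dot U}_\mu+F$. For almost every $t$,
\[
\tfrac12\dot D\le K\norm{\dot\kappa}D+b_\kappa(U,\dot U)
\le K\big(\norm{\dot U}_\mu+F\big)D+F\norm{\dot U}_\mu-\norm{\dot U}_\mu^2\le K^2D^2+F^2.
\]
Let $t_0=t-\rho(t)$. By \eqref{eq:energy}, $\int_{t_0}^tD\le\norm{U(t_0)}_\mu^2+F^2\le c$. Gronwall's inequality with coefficient $2K^2D$ therefore gives $D(t)\le c\,(D(t')+F^2)$ for all $t'\in[t_0,t]$. Integrating in $t'$, we obtain
\[
\rho(t)D(t)\le c\,\big(\norm{U(t_0)}_\mu^2+F^2\big).
\]
Since $t_0\ge t-1$, this completes the proof of \eqref{est:apriori}.
\end{proof}

\subsection{Evolution equation}
We now pass to the limit and return to the original variables.

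\begin{proof}[Proof of Theorem \ref{thm:main}, parts (a) and (b)]
\emph{Existence.} Denote the approximations by $(m^n,\xi^n)$. By \eqref{eq:energy}, \eqref{est:lip} and the equation, $m^n$ is bounded in $\mc W$. A subsequence converges to some $m$ weakly in $\mc W$, hence strongly in $L^2(0,T;L^2)$ and weakly in $L^2$ at every time. By \eqref{eq:xi}, $\xi^n\to\xi$ in $C([0,T];L^2)$. Thus $\kappa^n\to\kappa$ in $L^2(0,T;L^2)$, with $\norm{\kappa^n(t)}$ uniformly bounded. By \eqref{est:lip}, $A_{\kappa^n}\psi_k\to A_\kappa\psi_k$ in $L^2(0,T;V')$ for each $k$, and so
\[
\ip{A_{\kappa^n}m^n,\psi_k}=\ip{A_{\kappa^n}\psi_k,m^n}\longrightarrow\ip{A_\kappa m,\psi_k}
\]
in distributions on $(0,T)$. All other terms are linear, so the limit is a weak solution with the given data. It satisfies \eqref{est:apriori} for every $t>0$ by weak lower semicontinuity.

\emph{Uniqueness.} Let $U_a,U_b$ correspond to two weak solutions with the same data, and let $Z=U_a-U_b$. Then $\norm{\kappa_a-\kappa_b}\le\norm Z_\mu$, so \eqref{eq:var} and \eqref{est:lip} give
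\begin{align*}
\frac12\frac d{dt}\norm Z_\mu^2+b_{\kappa_a}[Z]&=(1+\mu)\ip{(A_{\kappa_b}-A_{\kappa_a})m_b,\,m_a-m_b}\\
&\le c\norm Z_\mu\norm{m_b}_V\,b_{\kappa_a}[Z]^{1/2}.
\end{align*}
Hence $\frac d{dt}\norm Z_\mu^2\le c\norm{m_b}_V^2\norm Z_\mu^2$. The coefficient is integrable, so $m_a=m_b$, and then $\xi_a=\xi_b$ by \eqref{eq:xi}.

\emph{Estimates.} By \eqref{eq:xi},
\begin{equation}\label{eq:split}
Y-Y^{\rm mem}=\Big(\frac{m+\mu\zeta}{1+\mu},\ \zeta\Big).
\end{equation}
We have $m\in C([0,T];L^2)$, and $\norm{\phi_s}^2\le\norm\phi\norm\phi_V$ for $\phi\in V$. So \eqref{est:apriori} gives $m\in C((0,T];H^1_0)$ and
\[
\norm{\p_s^jm(t)}\le c\,e^{-\omega t}\rho(t)^{-j/4}(\varepsilon_2+\varepsilon_3),\qquad j=0,1.
\]
In particular $\zeta\in C([0,T];H_0^1)$. If $\omega<\beta$, then $\zeta$ obeys the same bounds, because
\begin{equation}\label{est:conv}
\int_0^te^{-\beta(t-t')}e^{-\omega t'}\rho(t')^{-j/4}\,dt'
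\le\frac{e^{-\omega t}}{\beta-\omega}\cdot\frac1t\int_0^t\rho(t')^{-j/4}\,dt'
\le\frac{4\,e^{-\omega t}}{3(\beta-\omega)}\,\rho(t)^{-j/4}.
\end{equation}
The first step is Chebyshev's integral inequality for the increasing function $e^{-(\beta-\omega)(t-t')}$ and the nonincreasing function $\rho(t')^{-j/4}$. The second uses $\rho(t')\ge\rho(t)t'/t$.

Since $\norm{Y^{\rm mem}}\le2e^{-\beta t}\varepsilon_3$, this proves (a), and it proves (b) whenever $\nu<\beta$. In the remaining case $\mu=0$ and $\nu=\lambda_1\ge\beta=\Lambda_*$. With $\omega=\nu$, the left side of \eqref{est:conv} is then at most $c\,e^{-\beta t}$ if $\lambda_1>\beta$, and at most $c\,(1+t)e^{-\beta t}$ if $\lambda_1=\beta$. This completes (b).

Finally, $\delta$ enters the constants only through $c_0$, $\nu$ and $\beta/(\beta-\omega)$ once $\beta>\lambda_1$. Since $\nu\le\lambda_1$, all three stay bounded as $\delta\to0$.
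\end{proof}

\subsection{Mild solutions}
It remains to compare the two notions of solution.

\begin{proof}[Proof of Theorem \ref{thm:main}, part (c)]
By part (a), the weak solution belongs to the class \eqref{eq:class} if and only if $\xi^{\rm in}\in H^1_0$. In that case it satisfies \eqref{eq:evol} by Lemma \ref{lem:identity}, so it is mild. It therefore suffices to show that every mild solution is weak.

The coefficients of a mild solution satisfy $\dot m_k+(1+\mu)\lambda_km_k=h_k$ for $t>0$, where
\[
h=f+(1+\mu)G_s-\mu\beta(m-\xi)\in C((0,T];V').
\]
Hence $\frac d{dt}m_k^2+\lambda_km_k^2\le\lambda_k^{-1}h_k^2$. Integrating and summing over $k$ shows that $m\in L^2(t_0,T;V)$ for each $t_0>0$. By Lemma \ref{lem:identity}, \eqref{eq:weak} holds on $(t_0,T)$, and so does \eqref{eq:energy}. Since $\norm U_\mu$ and $\norm\kappa$ are bounded on $[0,T]$, \eqref{eq:energy} and \eqref{est:lip} bound $\int_{t_0}^T\norm m_V^2\,dt$ independently of $t_0$. Thus $m\in L^2(0,T;V)$, and the solution is weak.
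\end{proof}

\begin{remark}\label{rem:abs}
For our solution, the integral in \eqref{eq:duhamel} converges absolutely in $L^2\times L^2$. Indeed, $\mc A_k$ has eigenvalues $-r,-r'$ with $0<r\le\beta$ and $r'\ge\lambda_k$, so for large $k$
\[
e^{t\mc A_k}\begin{pmatrix}1\\0\end{pmatrix}=e^{-r't}\begin{pmatrix}1\\0\end{pmatrix}+\frac{e^{-rt}-e^{-r't}}{r'-r}\begin{pmatrix}\delta^{-1}-r\\ \delta^{-1}\end{pmatrix}=O\big(e^{-\lambda_kt}+\lambda_k^{-1}\big).
\]
Hence $h\mapsto e^{t\mc A}(h,0)$ has norm $O(\rho(t)^{-1/2})$ from $V'$ to $L^2\times L^2$. Also $G_s=(A_0-A_\kappa)m$ is $O(\rho(t)^{-1/2})$ in $V'$ by \eqref{est:apriori}. The integrand is therefore $O(\rho(t-t')^{-1/2}\rho(t')^{-1/2})$, which is integrable.
\end{remark}

\section{Persistence of memory and the decay rate}\label{sec:sharp}
The examples in this section are not used in the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
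(a) The equation $\delta\dot\xi=\ok-\xi$ gives
\[
e^{-1/\delta}\xi^{\rm in}=\xi(1)-\delta^{-1}\int_0^1e^{-(1-t)/\delta}\,\ok(t)\,dt.
\]
Therefore
\[
\varepsilon\norm{\p_s\psi_k}\le e^{1/\delta}\Big(1+\frac4{3\delta}\Big)\sup_{0<t\le1}t^{1/4}\norm{\p_sY(t)}.
\]
The left side tends to infinity, since by Rellich's theorem an orthonormal sequence has no subsequence bounded in $H^1$.

(b) Equality in \eqref{eq:nu} holds at some point $(1,y)$. This is clear if $\mu=0$. If $\mu>0$, a nonzero point of equality has $x\ne0$ because $\nu<\beta$. For $\Phi=(\psi_1,y\psi_1)$, the first variation at this point gives $b_0(U,\Phi)=\nu\ip{U,\Phi}_\mu$ for all $U$. Let $z=\ip{U,\Phi}_\mu$ and $\varepsilon\le1$. By \eqref{eq:var}, \eqref{est:lip} and \eqref{est:apriori},
\[
|\dot z+\nu z|=(1+\mu)\,\big|\ip{(A_0-A_\kappa)m,\psi_1}\big|\le c\norm\kappa\norm m_V\le c\,\varepsilon^2\rho(t)^{-1/2}e^{-2\nu t}.
\]
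Since $z(0)=(1+\mu)\varepsilon$, we obtain $e^{\nu t}z(t)\ge\varepsilon-c\varepsilon^2\ge\varepsilon/2$ for small $\varepsilon$. If $\mu>0$, the claim follows from $\nu=\Lambda_*$ and $|z|\le c\norm Y$. In the resonant case $z=\ip{m,\psi_1}$ and $\nu=\beta=\Lambda_*$, so \eqref{eq:xi} gives $\ip{\xi(t),\psi_1}\ge\frac12\beta\varepsilon\,te^{-\beta t}$.
\end{proof}

\end{document}
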